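\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Definitions and Notation}
\newtheorem{props}[thm]{Basic Properties}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\DB}[1]{\underline{\Omega}^{\,0}_{#1}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Steenbrink-type vanishing via polar parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Kov\'acs's Steenbrink-type vanishing theorem for Du~Bois
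  pairs. Duality turns the theorem into a statement about polar parts of differential
  forms, and a residue computation shows that exterior differentiation is injective
  on polar parts below the top degree. Hence the case of the structure sheaf implies
  all the others. The argument does not use Steenbrink's vanishing theorem,
  topological vanishing, or a spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

Du~Bois singularities include both the rational and the log canonical ones
\cite{KK10,Kol13}, and much of their usefulness comes from the vanishing theorems they
satisfy. One such theorem, \cite[Thm.~14.1]{GKKP11}, is a key step in extending
differential forms from the smooth locus of a log canonical space to a resolution.
Kov\'acs generalized it to Du~Bois pairs. This note gives a simpler proof of his
result.

\begin{thm}[{\cite[Thm.~1.1]{Kov14}}]\label{thm:main}
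  Let $\pi:Y\to X$ be a resolution of a normal variety of dimension $n\geq 2$, and let
  $\Sigma\subset X$ be a reduced closed subscheme for which
  $\Gamma=\exc(\pi)\cup(\pi^{-1}\Sigma)_{\red}$ is an snc divisor. If $(X,\Sigma)$ is a
  Du~Bois pair, then
  \[
  R^{n-1}\pi_*\big(\Omega_Y^p(\log\Gamma)(-\Gamma)\big)=0\quad\text{for every }p.
  \]
\end{thm}

The condition $n\geq 2$ is implicit in \cite{Kov14}, as the statement fails for curves.
Corollary~\ref{cor:main} below is more precise: it gives a necessary and sufficient
condition for the vanishing, and so also contains the stronger form
\cite[Cor.~5.3]{Kov14}.

The proofs in \cite{GKKP11} and \cite{Kov14} have three parts. The case $p=0$ comes
from the hypothesis on the singularities. The case $p\geq 2$ is Steenbrink's theorem
\cite[Thm.~2(b)]{Ste85}. Kov\'acs deduces it from the vanishing theorem
\cite[V.6.2]{GNPP88} for the Deligne-Du~Bois complex, and it can also be deduced from a
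logarithmic Akizuki-Nakano theorem \cite{Wat26}. The case $p=1$ combines the other two
with a topological vanishing lemma, by means of a Hodge-to-de~Rham spectral sequence.

Here the last two parts are replaced by one step: \emph{vanishing for $p$ implies
vanishing for $p+1$, because a closed polar part of degree less than $n$ is zero.}
Beyond the formalism of Du~Bois pairs, the only Hodge-theoretic input is that global
logarithmic forms on a projective manifold are closed. No vanishing theorem for higher
cohomology is used, except vanishing for dimension reasons, and $\pi$ need not be
projective. The method is specific to $R^{n-1}\pi_*$ and does not reprove Steenbrink's
theorem for the lower direct images.

Several ingredients have earlier sources. The case $p=0$, treated in
\S\ref{sec:db}, is a condensed form of the argument in \cite[\S6]{Kov11} and
\cite[\S4]{Kov14}. The duality in \S\ref{sec:polar} is standard, cf.\
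\cite[Cor.~14.2]{GKKP11}, and on surfaces the technique of removing one exceptional
component at a time goes back to Wahl \cite{Wah75}. The closest precedent for
\S\ref{sec:negative} and \S\ref{sec:vanishing} is Graf's proof of a logarithmic
version of Flenner's extension theorem \cite{Gra21}. It combines his negativity lemma
for bigness with residues and Bogomolov-Sommese vanishing, and applies to forms of
degree at most $\operatorname{codim}\operatorname{Sing}X-2$. The idea of passing from
$(n-1)$-forms to $n$-forms by differentiation appears, for isolated singularities, in
work of van~Straten and Steenbrink \cite[Cor.~1.4]{vSS85}, which rests on the Hodge
theory of such singularities. What is added here is to apply Graf's method to
\emph{closed polar parts} in place of forms. Polar parts detect the whole higher direct
image, and closedness gains the one extra degree needed for $p=1$. We also give a
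direct proof of the required negativity lemma that uses no ample divisor.

\begin{notn}\label{notation}
  We work over $\bC$. Varieties are irreducible and separated, closed subsets carry
  their reduced structure, and an snc divisor may be empty. A resolution is a proper
  birational morphism from a smooth variety. The cohomology sheaves of a complex are
  denoted by $h^i$.

  From now on $X$, $Y$, $\pi$, $n$, $\Sigma$ and $\Gamma$ are as in the first sentence
  of Theorem~\ref{thm:main}. The pair $(X,\Sigma)$ is \emph{not} assumed to be
  Du~Bois. Write $E=\exc(\pi)$. By Zariski's main theorem, $E=\pi^{-1}\pi(E)$, the
  morphism $\pi$ is an isomorphism over $X\setminus\pi(E)$, and $\dim\pi(E)\leq n-2$.
  Recall that for a proper morphism the direct images of a coherent sheaf vanish in
  degrees above the maximal fiber dimension.
\end{notn}

\section{The Deligne-Du~Bois complex and the case $p=0$}\label{sec:db}

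Only the zeroth graded piece $\DB W$ of the Deligne-Du~Bois complex of a reduced scheme
$W$ is needed. General references are \cite{DB81}, \cite{Kov11} and
\cite[Ch.~6]{Kol13}.

\begin{props}
  For a closed subset $T\subseteq W$, the complex $\DB{W,T}$ is the cone of
  $\DB W\to\DB T$ shifted by $-1$. It receives a functorial morphism from the ideal
  sheaf $\sI_{T\subseteq W}$, and $(W,T)$ is a \emph{Du~Bois pair} if this morphism is
  a quasi-isomorphism. For closed subsets $T'\subseteq T''\subseteq W$, the octahedral
  axiom gives a distinguished triangle
  \begin{equation}\label{eq:triple}
    \DB{W,T''}\longrightarrow\DB{W,T'}\longrightarrow\DB{T'',T'}
    \overset{+1}{\longrightarrow}.
  \end{equation}
  Suppose that $\rho:V\to W$ is proper and an isomorphism over $W\setminus T$, that $V$
  is smooth, and that $G=(\rho^{-1}T)_{\red}$ is an snc divisor. Then
  \begin{equation}\label{eq:resolution}
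    \DB{W,T}\simeq R\rho_*\sO_V(-G).
  \end{equation}
  This is the descent triangle \cite[Prop.~4.11]{DB81} together with the fact that $V$
  and $G$ are Du~Bois; see also \cite[\S3]{Ste85} and \cite[Thm.~6.5]{Kol13}.
\end{props}

\begin{lem}\label{lem:p=0}
  $R^{n-1}\pi_*\sO_Y(-\Gamma)\simeq h^{n-1}(\DB{X,\Sigma})$.
\end{lem}

\begin{proof}
  By \eqref{eq:resolution} the left hand side is $h^{n-1}(\DB{X,T})$, where
  $T=\Sigma\cup\pi(E)$. Join $\Sigma$ to $T$ by a chain of closed subsets whose
  successive differences are smooth and irreducible. It suffices to compare two
  consecutive members $T'\subset T''$.

  Let $\rho:V\to T''$ be a resolution of the closure of $T''\setminus T'$ that is an
  isomorphism over $T''\setminus T'$ and for which $G=(\rho^{-1}T')_{\red}$ is an snc
  divisor. As $\dim V\leq n-2$, \eqref{eq:triple} and \eqref{eq:resolution} give an
  exact sequence
  \[
  h^{n-2}(\DB{X,T'})\to R^{n-2}\rho_*\sO_V(-G)\to
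  h^{n-1}(\DB{X,T''})\to h^{n-1}(\DB{X,T'})\to 0 .
  \]
  If $n\geq 3$, the fibers of $\rho$ have dimension at most $n-3$, so the second term
  is zero. If $n=2$, then $V$ is a point outside $T'$, and the first map is surjective
  because $\sI_{T'\subseteq X}\to\sO_V$ factors through it. In both cases
  $h^{n-1}(\DB{X,T''})\simeq h^{n-1}(\DB{X,T'})$.
\end{proof}

\section{Polar parts and duality}\label{sec:polar}

Fix a closed point $x\in X$. A \emph{contracted divisor} will mean an effective
divisor on $Y$, possibly zero or non-reduced, with support in $\pi^{-1}(x)$. Its
components are complete. Since $n\geq2$, they are components of $\Gamma$, and hence
smooth.

\begin{defn}
  The space of \emph{polar parts of degree $k$} along a contracted divisor $D$ is
  \[
  P^k(D)=H^0\big(Y,\ \Omega_Y^k(\log\Gamma)(D)\big/\Omega_Y^k(\log\Gamma)\big).
  \]
  If $f$ is a local equation of $D$ and $\eta$ is a logarithmic form, then
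  \begin{equation}\label{eq:leibniz}
    d(f^{-1}\eta)=f^{-1}\Big(d\eta-\frac{df}{f}\wedge\eta\Big),
  \end{equation}
  and $df/f$ is logarithmic along $\Gamma$. Thus exterior differentiation induces maps
  $d:P^k(D)\to P^{k+1}(D)$. They commute with the inclusions $P^k(D')\subseteq P^k(D)$
  for $0\leq D'\leq D$.
\end{defn}

\begin{lem}\label{lem:duality}
  Let $0\leq p\leq n$ and $\sF=\Omega_Y^p(\log\Gamma)(-\Gamma)$. Then
  $(R^{n-1}\pi_*\sF)_x=0$ if and only if $P^{n-p}(D)=0$ for every contracted divisor
  $D$.
\end{lem}

\begin{proof}
  The wedge product identifies $\sF^\vee\otimes\omega_Y$ with
  $\Omega_Y^{n-p}(\log\Gamma)$. A nonzero contracted divisor $D$ is a complete
  Gorenstein scheme of dimension $n-1$ with $\omega_D=\omega_Y(D)|_D$. By Serre
  duality, $P^{n-p}(D)$ is therefore dual to $H^{n-1}(D,\sF|_D)$.

  The fibers of $\pi$ have dimension less than $n$, so $R^n\pi_*\sF(-D)=0$. Hence
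  $H^{n-1}(D,\sF|_D)$ is a quotient of $(R^{n-1}\pi_*\sF)_x$, which proves ``only if''.

  Conversely, let $Y_j\subset Y$ be defined by $\fm_x^j\sO_Y$, and let $D$ be the
  largest effective divisor that is a subscheme of $Y_j$. The kernel of
  $\sO_{Y_j}\to\sO_D$ is supported in dimension at most $n-2$, so
  $H^{n-1}(Y_j,\sF|_{Y_j})\simeq H^{n-1}(D,\sF|_D)=0$. This holds for all $j$, and the
  theorem on formal functions gives $(R^{n-1}\pi_*\sF)_x=0$.
\end{proof}

\section{A negative component}\label{sec:negative}

We will use the following theorem of Deligne \cite[Cor.~3.2.14]{Del71}, for which
\cite{Nog95} gives a short direct proof: \emph{on a smooth projective variety, a global
differential form with logarithmic poles along an snc divisor is closed.}

The next lemma combines a case of the negativity lemma for bigness
\cite[Prop.~4.1]{Gra15} with Bogomolov-Sommese vanishing \cite[Cor.~6.9]{EV92}. We
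prove both parts. The second is Bogomolov's covering trick \cite{Bog79}.

\begin{lem}\label{lem:negative}
  Every nonzero contracted divisor $D$ has a component $S$ such that, with
  $B=(\Gamma-S)|_S$,
  \[
  H^0\big(S,\Omega_S^q(\log B)\otimes\sO_Y(D)|_S\big)=0\quad\text{for }q<n-1 .
  \]
\end{lem}

\begin{proof}
  \emph{Choice of $S$.} Put $r=n-1$ and write $D=\sum m_iD_i$ with $m_i>0$. The $D_i$
  define distinct discrete valuations $v_i$ of $\bC(X)$. By weak approximation there
  are $f_1,\dots,f_r\in\bC(X)$ that are units along every $D_i$ and restrict to a
  transcendence basis of every $\bC(D_i)$. Write $f_j=g_j/g_0$ with
  $g_0,\dots,g_r\in\fm_x$. Let $S$ be a component $D_i$ for which $v_i(g_0)/m_i$ is
  smallest, and write this minimum as $a/b$ with positive integers $a,b$. Then
  \[
  v_i(g_j^b)=b\,v_i(g_0)\geq a\,m_i\quad\text{for all $i$ and $j$, with equality if }
  D_i=S.
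  \]
  So the $g_j^b$ are sections of $\sO_Y(-aD)$ near $\pi^{-1}(x)$, and they restrict to
  nonzero sections $s_0,\dots,s_r$ of $\sL^{a}$, where $\sL=\sO_Y(-D)|_S$. The ratios
  $s_j/s_0=(f_j|_S)^b$, $1\leq j\leq r$, are algebraically independent.

  \emph{Vanishing on $S$.} Trivialize $\sL$ generically and adjoin $a$-th roots of the
  $s_j$ to $\bC(S)$. This finite extension has a smooth projective model $S'$ with a
  morphism $\mu:S'\to S$ such that $B'=(\mu^{-1}B)_{\red}$ is snc. The roots are
  rational sections $t_j$ of $\mu^*\sL$, and they are regular because
  $t_j^a=\mu^*s_j$.

  Let $\sigma$ be a global section of $\Omega_S^q(\log B)\otimes\sL^{-1}$. Then
  $\tau_j=t_j\,\mu^*\sigma$ is a global section of $\Omega^q_{S'}(\log B')$, so it is
  closed. With $u_j=t_j/t_0$ we have $\tau_j=u_j\tau_0$, and therefore
  \[
  du_j\wedge\tau_0=0\quad\text{for }j=1,\dots,r.
  \]
  At the generic point of $S'$ the $du_j$ form a basis of the $1$-forms. If $q<r$, this
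  forces $\tau_0=0$, and hence $\sigma=0$.
\end{proof}

\section{Vanishing for all $p$}\label{sec:vanishing}

The main step now reduces to taking two residues.

\begin{thm}\label{thm:injective}
  For every contracted divisor $D$ and every $0\leq k<n$, the map
  $d:P^k(D)\to P^{k+1}(D)$ is injective.
\end{thm}

\begin{proof}
  We use induction on the sum of the coefficients of $D$, the case $D=0$ being trivial.
  Take $S$ and $B$ from Lemma~\ref{lem:negative}, and let $m\geq1$ be the coefficient
  of $S$ in $D$. Let $\alpha\in P^k(D)$ with $d\alpha=0$. In view of the exact sequence
  \[
  0\to P^k(D-S)\to P^k(D)\to H^0\big(S,\Omega_Y^k(\log\Gamma)(D)|_S\big)
  \]
  and the induction hypothesis, it is enough to show that $\alpha|_S=0$. This is a
  section of a vector bundle on $S$, so its vanishing can be checked at the generic
  point of $S$. There $\alpha$ is represented by $z^{-m}\eta$, where $z$ is an equation
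  of $S$ and $\eta$ is a logarithmic $k$-form.

  Consider the residue sequence
  \begin{equation}\label{eq:residue}
    0\to\Omega_S^k(\log B)\to\Omega_Y^k(\log\Gamma)|_S
    \xrightarrow{\ \res\ }\Omega_S^{k-1}(\log B)\to 0 .
  \end{equation}
  The residue of $\alpha|_S$ is a global section of
  $\Omega_S^{k-1}(\log B)\otimes\sO_Y(D)|_S$. It is zero by Lemma~\ref{lem:negative},
  since $k-1<n-1$. Thus $\eta$ has no residue, that is, $\eta$ is regular. Its class in
  the middle term of \eqref{eq:residue} is then the image of its pull-back $\eta_S$ to
  $S$.

  By \eqref{eq:leibniz}, the condition $d\alpha=0$ gives
  \[
  d\eta-m\,\frac{dz}{z}\wedge\eta\ \in\ z^m\,\Omega_Y^{k+1}(\log\Gamma).
  \]
  Since $d\eta$ is regular and $m\geq 1$, taking residues along $S$ yields
  $m\,\eta_S=0$. Hence $\eta_S=0$, and so $\alpha|_S=0$.
\end{proof}

\begin{cor}\label{cor:main}
  In the setting of \textup{(\ref{notation})}, the vanishing
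  \[
  R^{n-1}\pi_*\big(\Omega_Y^p(\log\Gamma)(-\Gamma)\big)=0
  \]
  always holds for $p\geq 2$. It holds for all $p$ if and only if
  $h^{n-1}(\DB{X,\Sigma})=0$.
\end{cor}

\begin{proof}
  We may assume that $0\leq p\leq n$. For every closed point $x\in X$ and every divisor
  $D$ contracted to $x$, Theorem~\ref{thm:injective} gives injections
  \[
  P^0(D)\overset{d}{\hookrightarrow}P^1(D)\overset{d}{\hookrightarrow}\cdots
  \overset{d}{\hookrightarrow}P^n(D).
  \]
  As $d\circ d=0$, we get $P^k(D)=0$ for $k\leq n-2$, and the first assertion follows
  from Lemma~\ref{lem:duality}.

  By Lemma~\ref{lem:p=0}, the condition $h^{n-1}(\DB{X,\Sigma})=0$ is equivalent to the
  vanishing for $p=0$. If it holds, then every $P^n(D)$ is zero by
  Lemma~\ref{lem:duality}. Hence every $P^k(D)$ is zero, and the same lemma gives the
  vanishing for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
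  For a Du~Bois pair, $\DB{X,\Sigma}\simeq\sI_{\Sigma\subseteq X}$ has no cohomology in
  degree $n-1\geq 1$, so Corollary~\ref{cor:main} applies.
\end{proof}

The hypothesis of \cite[Cor.~5.3]{Kov14}, that the DB index of $(X,\Sigma)$ is at most
$n-2$, means that $h^i(\DB{X,\Sigma})=0$ for all $i\geq n-1$. So that statement follows
from Corollary~\ref{cor:main} as well.

\begin{thebibliography}{GNPP88}

\bibitem[Bog79]{Bog79} F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on
projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem[DB81]{DB81} Ph.~Du~Bois, \emph{Complexe de de~Rham filtr\'e d'une vari\'et\'e
singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems},
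DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Gra15]{Gra15} P.~Graf, \emph{Bogomolov-Sommese vanishing on log canonical
pairs}, J. Reine Angew. Math. \textbf{702} (2015), 109--142; arXiv:1210.0421.

\bibitem[Gra21]{Gra21} P.~Graf, \emph{A note on Flenner's extension theorem},
Manuscripta Math. \textbf{165} (2021), 597--603; arXiv:1905.01983.

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~J. Kov\'acs, and Th.~Peternell,
\emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114}
(2011), 87--169.

\bibitem[GNPP88]{GNPP88} F.~Guill\'en, V.~Navarro~Aznar, P.~Pascual~Gainza, and
F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes
in Math. 1335, Springer, 1988.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program},
with the collaboration of S.~Kov\'acs, Cambridge Tracts in Math. 200, Cambridge Univ.
Press, 2013.

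\bibitem[KK10]{KK10} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities
are Du~Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[Kov11]{Kov11} S.~J. Kov\'acs, \emph{Du~Bois pairs and vanishing theorems},
Kyoto J. Math. \textbf{51} (2011), 47--69.

\bibitem[Kov14]{Kov14} S.~J. Kov\'acs, \emph{Steenbrink vanishing extended}, Bull. Braz.
Math. Soc. (N.S.) \textbf{45} (2014), 753--765; arXiv:1307.7503.

\bibitem[Nog95]{Nog95} J.~Noguchi, \emph{A short analytic proof of closedness of
logarithmic forms}, Kodai Math. J. \textbf{18} (1995), 295--299.

\bibitem[Ste85]{Ste85} J.~H.~M. Steenbrink, \emph{Vanishing theorems on singular
spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\bibitem[vSS85]{vSS85} D.~van~Straten and J.~Steenbrink, \emph{Extendability of
holomorphic differential forms near isolated hypersurface singularities}, Abh. Math.
Sem. Univ. Hamburg \textbf{55} (1985), 97--110.

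\bibitem[Wah75]{Wah75} J.~M. Wahl, \emph{Vanishing theorems for resolutions of surface
singularities}, Invent. Math. \textbf{31} (1975), 17--41.

\bibitem[Wat26]{Wat26} Y.~Watanabe, \emph{Steenbrink vanishing theorem for big line
bundles}, preprint (2026), arXiv:2608.01519.

\end{thebibliography}

\end{document}
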